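# Irreducible Modules of Y-algebras and Free Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the variety of highest weights of the corner vertex algebra $Y_{N_1,N_2,N_3}[\Psi]$ for arbitrary labels. For all irrational and all but finitely many rational $\Psi$, every irreducible positive energy module has the highest weight of a Fock module. This proves, for these $\Psi$, the parametrization conjectured by Procházka and Rapčák. At irrational $\Psi$ we also find the smallest truncation of $\mathcal W_{1+\infty}$ that acts on a given irreducible module. No explicit null fields are needed.

## 1 Introduction

The algebras $Y_N[\Psi]$, with $N=(N_1,N_2,N_3)$, were introduced in [1] as algebras of local operators at a junction of three interfaces. Procházka and Rapčák [2] realized them by $|N|=N_1+N_2+N_3$ free bosons through a generalized Miura transformation. We take this realization as the definition. They conjectured that the highest weights of Fock modules fill the whole variety of highest weights, and checked this for $Y_{1,1,0}$ and $Y_{0,1,2}$. The difficulty is that the variety is cut out by null fields, which are known only in small cases.

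**Highest weights.** Let $h_1+h_2+h_3=0$, $h_1h_2h_3\ne0$ and $\Psi=-h_2/h_1$. Put $\nu_\kappa=h_\kappa/h_3$ and $\nu(N)=\sum_\kappa N_\kappa\nu_\kappa$. A highest weight is encoded in a series $\psi(u)$, and $L(\psi)$ denotes the irreducible module. Following [2], we call
$$\mu_\kappa(x)=\frac{u-x-\nu_\kappa}{u-x}$$
a *molecule* of type $\kappa$. Let $S_N$ be the set of products of $N_\kappa$ molecules of each type $\kappa$. These are the highest weights of Fock modules. With $\mathbf 1=(1,1,1)$ we have $S_N\subset S_{N+\mathbf 1}$, because $\mu_1(x)\mu_2(x+\nu_1)\mu_3(x-1)=1$.

**Theorem 1.** *For every $N$ there is a finite set $E_N\subset\mathbb Q$ such that, for $\Psi\notin E_N$, the irreducible $\mathbb N$-graded $Y_N[\Psi]$-modules are exactly the $L(\psi)$ with $\psi\in S_N$.*

For these $\Psi$ the variety of highest weights is therefore irreducible of dimension $|N|$.

**Annihilators.** The algebra $Y_N$ is a quotient $\mathcal W_{\nu(N)}/I_N$ of $\mathcal W_{1+\infty}$. Let $I_\psi$ be the ideal of fields that vanish on $L(\psi)$. Below, "irrational" includes non-real values.

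**Theorem 2.** *Let $\Psi$ be irrational and let $\psi$ be a highest weight of $\mathcal W_{\nu(N)}$. If $\psi$ is not a product of molecules, then $I_\psi=0$. Otherwise $I_\psi=I_M$, where $|M|$ is minimal subject to $\psi\in S_M$.*

**Theorem 3.** *For every $\Psi\ne0,1$, every irreducible $\mathbb N$-graded $Y_N[\Psi]$-module has rational $\psi$ and finite-dimensional graded pieces.*

**Earlier work.** The classification is classical for $Y_{0,0,K}$, and is due to Wang [3] for $Y_{1,1,0}$. The parafermion algebra underlying $Y_{0,1,2}$ was treated at positive integer level in [4], and at every nonzero level by Adamović and Wang [5]. Linshaw [6,7] showed that irreducible modules of truncations are highest weight modules, and Creutzig and Linshaw [8] identified the truncations with one vanishing label. We know of no published classification for general labels, or for any algebra with $N_1N_2N_3\neq0$. The link between rational $\psi$ and finite-dimensional levels comes from [9,10].

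**Method.** Special values of the Miura operator produce degenerate vertex operators. These move zeros and poles of $\psi$ without changing $I_\psi$, and repeated moves pull molecules out of $\psi$ one at a time. The relation between Miura operators and degenerate fields appears in [11], and our rule for moves is the signature rule of crystal theory [12].

## 2 Y-algebras and free fields

### 2.1 The universal algebra

Put $\hbar=-\nu_1\nu_2$. For bosons with $J_i(z)J_j(w)\sim\hbar\delta_{ij}(z-w)^{-2}$, the Miura transformation is $(\partial+J_1)\cdots(\partial+J_K)=\sum_kU_k\partial^{K-k}$.

We use the following construction; see [13], [7] and [14, §4]. For each $\nu\in\mathbb C$ there is a vertex operator algebra $\mathcal W_\nu$, freely generated by fields $U_k$ of weight $k\ge1$, with structure constants polynomial in $\nu$ and $\hbar$. For $\nu=K\in\mathbb N$ the Miura transformation is a homomorphism, injective in weights $\le K$. The Zhu algebra is the polynomial ring on the classes of the $U_k$.

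Set $U_0=1$ and $R=\sum_{k\ge0}U_k\partial^{\nu-k}$. Identities polynomial in $\nu$ can be checked at large integers. This gives:

- a coproduct $\mathcal W_{\nu'+\nu''}\to\mathcal W_{\nu'}\otimes\mathcal W_{\nu''}$, $R\mapsto R'R''$;
- a conjugation $R\mapsto\sum_k(-1)^k\partial^{\nu-k}U_k$, from $J_i\mapsto-J_{K+1-i}$;
- a twist of modules by $a\in\mathbb C$, $R\mapsto z^{-a}Rz^a$, from $J_i\mapsto J_i+a/z$;
- the relation $[U_{1,n},R]=\hbar[R,z^n]$.

Let $\mathcal H$ be generated by a boson $y=\partial\phi$ with $y(z)y(w)\sim(\hbar/\nu_\kappa)(z-w)^{-2}$. The elementary operators of [2] define homomorphisms
$$\mathcal W_{\nu_\kappa}\to\mathcal H,\qquad R\mapsto\ :\!(\partial+y)^{\nu_\kappa}\!:\ =\ :\!e^{-\phi}\partial^{\nu_\kappa}e^{\phi}\!:.$$
To see this, use the last relation above to write $R=\,:\!e^{-\phi}\tilde Re^\phi\!:$, with $\partial\phi=U_1/\nu$ and the coefficients of $\tilde R$ in the commutant of $U_1$. The commutant vanishes in weight one, and its weight two is spanned by its conformal vector. Its central charge $(\nu-1)(1-\nu(\nu+1)/\hbar)$ is zero at $\nu=\nu_\kappa$. The conformal vector then lies in the radical of the invariant form [15], and the quotient by the radical is $\mathbb C$.

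Multiplying $N_\kappa$ elementary operators of each type, in some order, gives a map $\mathcal W_{\nu(N)}\to\mathcal H^{\otimes|N|}$. Its kernel is $I_N$ and its image is $Y_N$.

### 2.2 Generating function of highest weights

Define
$$R_n(u)=\operatorname{Res}_z\,z^uR(z)z^{\nu+n-u-1}=\sum_kU_{k,n}\frac{\Gamma(\nu+n-u)}{\Gamma(k+n-u)},$$
where ratios of Gamma functions are read as asymptotic series in $u^{-1}$. Twisting by $a$ replaces $u$ by $u-a$, and
$$[U_{1,n},R_m(u)]=\hbar\big(R_{m+n}(u)-R_{m+n}(u+n)\big).\tag{2.1}$$
On a highest weight vector $v$, write $R_0(u)v=G(u)v$ and
$$\psi(u)=\frac{G(u-1)}{G(u)}=\exp\Big(-\frac\nu u+\sum_{k\ge1}p_ku^{-k-1}\Big).$$
This is the generating function of [2] in units of $h_3$. The $p_k$ are coordinates on the space of highest weights. Conjugation acts by $\psi(u)\mapsto\psi(\nu-u)^{-1}$.

We also write $\Lambda_n(u)=R_n(u)/G(u)$. Its coefficients span the modes $U_{k,n}$, up to scalar operators, and $\Lambda_n(\infty)=\delta_{n,0}$.

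In a tensor product $\mathcal M'\otimes\mathcal M''$ we always twist the second factor by $-\nu'$. Then
$$R_n(u)=\sum_{n'+n''=n}R_{n'}(u)\otimes R_{n''}(u-n'),\tag{2.2}$$
and generating functions multiply.

If $A$ has weight $w$, its zero mode acts on $v$ by a polynomial $P_A(\psi)$ of degree $\le w$, where $\deg p_k=k$. For an ideal $I$, let $X(I)$ be the common zero set of the $P_A$ with $A\in I$. The vectors $A_nv$ with $A\in I$ span a submodule of $L(\psi)$, so
$$\psi\in X(I)\iff I\subset I_\psi .$$
By Zhu's theorem [16], Theorem 1 says that $X(I_N)=S_N$. Fock modules give the inclusion $S_N\subset X(I_N)$.

### 2.3 Vacuum and Fock modules

Let $V(a,b)$ be the vacuum module of $\mathcal W_{b-a}$ twisted by $a$. It has $\psi=(u-b)/(u-a)$, and
$$R_{-n}(u)v=\sum_{k=0}^n\frac{\Gamma(b-n-u)}{\Gamma(a+k-n-u)}\,U_{k,-n}|0\rangle.\tag{2.3}$$

Let $F_\kappa(x)$ be the Fock module with $y_0=x$. It has $G(u)=\Gamma(x+\nu_\kappa-u)/\Gamma(x-u)$ and $\psi=\mu_\kappa(x)$. Writing $\exp(\pm\sum_{n>0}y_{-n}z^n/n)=\sum_n g_n^\pm z^n$, we have
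$$R_{-n}(u)v=\sum_{i+j=n}G(u+i)\,g_i^-g_j^+v.\tag{2.4}$$
Every matrix element of $R_n(u)$ on $F_\kappa(x)$ is a finite combination of integer shifts of $G$. Hence the matrix elements of $\Lambda_n(u)$ are rational in $u-x$. For $\kappa=3$, those of $R_n(u)$ are polynomial.

## 3 Generic modules

This section shows that generic Fock modules are irreducible and that non-rational weights give faithful modules. Here $\Psi\neq0,1$ is arbitrary and $\nu=\nu(N)$.

### 3.1 Irreducibility

**Lemma 1.** *Let $\chi$ be a possibly empty product of molecules of type 3. Put $x_i=\lambda\beta_i+\gamma_i$, with the $\beta_i$ distinct and nonzero. For all but countably many $\lambda$, the module $L(\chi)\otimes F_{\kappa_1}(x_1)\otimes\cdots\otimes F_{\kappa_m}(x_m)$ is irreducible.*

*Proof.* Put $x_0=0$, and note that $L(\chi)$ is a subquotient of a Fock module. By (2.2), between two given levels $\Lambda_n(u)$ is a finite sum of terms
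$$\bigotimes_{i=0}^m\frac{R^{(i)}_{n_i}(u-n_0-\dots-n_{i-1})}{G_i(u)}.$$
The $i$-th factor is rational in $u-x_i$ and tends to $\delta_{n_i,0}$ at infinity. So for fixed generic $t$, the operator $\Lambda_n(x_j+t)$ tends as $\lambda\to\infty$ to the operator $\Lambda_n$ of the $j$-th factor alone. These limits act irreducibly on the tensor product.

For each level $d$, finitely many words in the limiting operators therefore produce a spanning set of level $d$ from $v$. Likewise, finitely many words are jointly injective as maps from level $d$ to $\mathbb Cv$. Both are maximal rank conditions on matrices rational in $\lambda$, so they fail for only finitely many $\lambda$. ∎

A Fock module of type $M$ has annihilator $I_M$, because $\mathcal H^{\otimes|M|}$ is simple. By Lemma 1, $I_M$ does not depend on the order of the bosons.

**Lemma 2.** *Let $\nu(M)=\nu$.*

1. *The ordered monomials in the $\partial^jU_k$ with $k\le|M|$ are linearly independent modulo $I_M$.*
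2. *If $I_N\subset I_M$, then $|M|\le|N|$. In particular $I_N\ne0$.*
3. *If $I\ne0$, then $X(I)$ contains no hyperplane $p_1=c$.*

*Proof.* (1) Filter by the number of bosons. The symbol of $U_k$ is the coefficient of $t^k$ in $\prod_i(1+ty_i)^{\nu_{\kappa_i}}$. The first $|M|$ symbols have nonzero Jacobian, as one sees by taking the logarithm and using the Vandermonde determinant. Hence they and their derivatives are algebraically independent.

(2) Comparing characters gives, for $0<q<1$,
$$\prod_{j\ge1}(1-q^j)^{-\min(j,|M|)}\le\prod_{j\ge1}(1-q^j)^{-|N|}.$$
The limit $q\to1$ forces $|M|\le|N|$. Taking $M=N+\mathbf 1$ shows $I_N\neq0$.

(3) By (1), $I\not\subset I_M$ for some $M$ with $|M|\ge3$. In Lemma 1 take $\chi=1$ and $\sum_i\nu_{\kappa_i}\beta_i=0$, and choose the $\gamma_i$ so that $p_1=c$. This gives a weight on the hyperplane with $I_\psi=I_M$. ∎

### 3.2 Rationality of the generating function

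**Lemma 3.** *If $I_\psi\ne0$, then $\psi$ is rational.*

*Proof.* Suppose $\psi$ is not rational. We show that $X(I_\psi)$ contains a hyperplane $p_1=c$, contrary to Lemma 2(3).

*Level one.* Put $e(s)=-R_{-1}(s-1)/G(s)$ and $f(u)=\Lambda_1(u)$. The first $d$ coefficients of $e(s)$ span the same space as $U_{1,-1},\dots,U_{d,-1}$. In $\bigotimes_iV(a_i,b_i)$, let $\psi_i$ be the weight of the $i$-th factor and let $\eta_i$ be the vector $U_{1,-1}|0\rangle$ in that factor. The $\eta_i$ form a basis of level one. Equations (2.1)–(2.3) give
$$e(s)v=\sum_i\frac{\eta_i}{s-a_i}\prod_{j<i}\psi_j(s),\qquad f(u)\eta_i=\hbar(\psi_i(u)-1)\prod_{j>i}\psi_j(u)\,v.\tag{3.1}$$
Since $(\psi_i(u)-1)/(s-a_i)=(\psi_i(u)-\psi_i(s))/(s-u)$, the sum for $f(u)e(s)v$ telescopes:
$$f(u)e(s)v=\hbar\,\frac{\psi(u)-\psi(s)}{s-u}\,v.$$
Rational functions realize any finite set of values of the $p_k$, so this identity holds for every highest weight.

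For a polynomial $g$, it shows that $f(u)$ sends $\operatorname{Res}_s g(s)e(s)v$ to $\hbar v$ times the part of $g\psi$ with negative powers of $u$. For our non-rational $\psi$ this is nonzero whenever $g\ne0$. Hence the $U_{k,-1}v$ are linearly independent in $L(\psi)$.

*Inserting a box.* Let $A\in I_\psi$ have weight $w$. Reordering modes gives a universal identity
$$A_0U_{k,-1}v=\sum_lc_{kl}(p_1,\dots,p_{k+w})\,U_{l,-1}v .$$
By linear independence, all $c_{kl}$ vanish at $\psi$.

Choose a convergent $\chi=\prod_{i=1}^d(u-b_i)/(u-a_i)$ of the continued fraction of $\psi$, in lowest terms, with $d\ge w+2$. Then $\psi-\chi=O(u^{-2d-1})$, so $c_{kl}(\chi)=0$ for $k\le d+1$. For $t\notin\{b_i\}$ consider
$$\mathcal M=V(a_1,b_1)\otimes\cdots\otimes V(a_d,b_d)\otimes V(t,t).$$
The coefficient of $\eta_i$ in $e(s)v$ has denominator exactly $\prod_{j\le i}(s-a_j)$, where $a_{d+1}=t$. These $d+1$ functions are thus independent, and no nonzero combination of them is $O(s^{-d-2})$. So the $U_{k,-1}v$ with $k\le d+1$ span level one of $\mathcal M$, and $A_0$ kills that level.

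By (3.1), $\eta_{d+1}$ is a singular vector. By (2.1) and (2.3), $R_0(u)$ acts on it in $V(t,t)$ by $\rho_t(u)^{-1}$, where
$$\rho_t(u)=\frac{(u-t)(u-t+1)}{(u-t-\nu_1)(u-t-\nu_2)}=\Big(1-\frac\hbar{(u-t)(u-t+1)}\Big)^{-1}.\tag{3.2}$$
Its weight in $\mathcal M$ is therefore $\chi\varphi_t$, with $\varphi_t(u)=\rho_t(u)/\rho_t(u-1)$. It follows that $P_A(\psi\varphi_t)=P_A(\chi\varphi_t)=0$, and by continuity this holds for all $t$.

*Iteration.* The weight $\psi\varphi_t$ is again non-rational, so $\psi\varphi_{t_1}\cdots\varphi_{t_n}\in X(I_\psi)$ for all $n$ and $t_i$. We have $\log\varphi_t=-2\hbar(u-t)^{-3}+\cdots$. On these weights $p_1$ is constant, $p_2$ is shifted by $-2\hbar n$, and $p_3,\dots,p_{n+2}$ take arbitrary values. They are therefore Zariski dense in a hyperplane $p_1=c$. ∎

A rational $\psi$ is the weight of a tensor product of modules $V(a_i,b_i)$, which has finite-dimensional levels. Since $I_N\neq0$, this proves Theorem 3.

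## 4 Degenerate fields

We now define the moves and show that they preserve annihilators. In this section and the next, $\nu_1\notin\mathbb Z$.

Let $\psi$ be rational. A *line* is a coset of $\mathbb Z$ in $\mathbb C$. For $t$ on a line, let $D(t)$ be the number of poles minus the number of zeros of $\psi$ in $t-\mathbb N$.

- If $D$ has a last minimum point $a-1$, call $a$ the *source* of the line. The *forward move* is $\psi\mapsto\psi\rho_a$.
- If $D$ has a first minimum point $b$, call $b$ the *sink*. The *backward move* is $\psi\mapsto\psi/\rho_{b+1}$.
- If neither exists, the line is *balanced*. Then $D\ge0$ has finite support, and the factor of $\psi$ on the line is $\prod_t\mu_3(t)^{D(t)}$.

On its own line, a forward move lowers $D$ by one at $a-1$ and by two from $a$ on. Thus $a-1$ becomes the sink, and the two moves are mutually inverse. Conjugation exchanges them and preserves each $S_M$. Note also that
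$$\mu_1(a)\rho_a=\mu_1(a+\nu_2),\qquad\mu_2(a)\rho_a=\mu_2(a+\nu_1).\tag{4.1}$$
For $c\in a+\mathbb N$ and $\kappa=1,2$, we have
$$\mu_\kappa(c)\prod_{t=a}^{c-1}\mu_3(t)=\mu_\kappa(a)\prod_{t=a}^{c-1}\mu_3(t+\nu_\kappa).\tag{4.2}$$

**Lemma 4.** *Moves preserve $I_\psi$ and membership in each $S_M$.*

*Proof.* Let $\psi'=\psi\rho_a$ be a forward move. By conjugation and invertibility, it suffices to show that $I_\psi\subset I_{\psi'}$, and that $\psi\in S_M$ implies $\psi'\in S_M$. Since $a$ is the source,
$$\psi\text{ has more poles than zeros in }\{a,\dots,a+k\}\quad\text{for all }k\ge0.\tag{4.3}$$

*Factorizations.* Fix a factorization of type $M$, and let $k\geq0$ be minimal such that $\mu_3(a+k)$ does not occur in it. The molecules of type 3 contribute no more poles than zeros to $\{a,\dots,a+k\}$. By (4.3), some $\mu_\kappa(c)$ with $\kappa\in\{1,2\}$ and $c$ in this set occurs. By (4.2) we may assume $c=a$. Then (4.1) gives $\psi'\in S_M$.

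*Annihilators.* By (4.3), each zero $b\in a+\mathbb N$ of $\psi/\mu_1(a)$ can be paired with its own pole in $\{a,\dots,b-1\}$. Such a pair is a product of molecules $\mu_3(x)$ with $x\in a+\mathbb N$. Pair the other zeros and poles arbitrarily. Then $\psi$ is the weight of
$$\mathcal M=\tilde{\mathcal M}\otimes F_1(a),$$
where $\tilde{\mathcal M}$ is a tensor product of modules $F_3(x)$ with $x\in a+\mathbb N$ and modules $V(a',b')$ with $b'\notin a+\mathbb N$. Write $v=\tilde v\otimes v_1$ for the top vector.

By (2.2), $\tilde\Lambda_{-j}(u)\tilde v$ is a sum of tensor products of vectors $R_{-m}(u+k)v_i/G_i(u)$ with $k,m\ge0$. For $F_3(x)$, such a vector can have a pole only at $x$. For $V(a',b')$, its poles lie in $b'-1-\mathbb N$ by (2.3). Hence $\tilde\Lambda_{-j}(u)\tilde v$ is regular at $u=a-1$.

Equations (2.2) and (2.4) give
$$\Lambda_{-n}(u)v=\sum_{j+i+l=n}\Big(\prod_{t=1}^{j+i}\frac{u+t-a}{u+t-a-\nu_1}\Big)\,\tilde\Lambda_{-j}(u)\tilde v\otimes g_i^-g_l^+v_1 .$$
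At $u=a-1$ only the term $i=j=0$ survives. The expansion of this rational function at infinity has coefficients in the submodule $\mathcal W_\nu v$, so its values lie there too. Therefore
$$\tilde v\otimes g_n^+v_1\in\mathcal W_\nu v\qquad\text{for all }n.\tag{4.4}$$

Let $\mathcal M'=\tilde{\mathcal M}\otimes F_1(a+\nu_2)$. Its top vector $v'$ has weight $\psi'$ by (4.1). The vertex operator $\Phi=1\otimes{:}e^{\phi(1)}{:}$ shifts $y_0$ by $\hbar/\nu_1=-\nu_2$, so it maps $\mathcal M'$ to the completion of $\mathcal M$. Moreover $\Phi v'=\sum_n\tilde v\otimes g_n^+v_1$.

Let $A\in I_\psi$ have weight $w$, and let $v^*$ be the top covector of $\mathcal M$. On $\mathcal W_\nu v$ this covector factors through $L(\psi)$, so (4.4) gives $\langle v^*,A(z)\Phi v'\rangle=0$. By locality, a power of $z-1$ kills
$$\langle v^*,\Phi A(z)v'\rangle\in z^{-w}\big(P_A(\psi')+z\,\mathbb C[[z]]\big).$$
Hence $P_A(\psi')=0$ for all $A\in I_\psi$, which means $I_\psi\subset I_{\psi'}$. ∎

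## 5 The variety of highest weights

We first bound the number of unbalanced lines and show how to separate a molecule from $\psi$. Theorems 1 and 2 then follow.

### 5.1 Extracting molecules

**Lemma 5.** *If a nonzero polynomial $P$ of weighted degree $\le w$ vanishes on $X(I)$, then every rational $\psi\in X(I)$ has fewer than $3w^2$ unbalanced lines.*

*Proof.* A move on a line $\ell$ affects only $\ell$ and its neighbours $\ell\pm\nu_1$. Among $3w^2$ unbalanced lines we can choose $w^2$ of which no two are neighbours. Moves on these are independent. By Lemma 4 there are distinct points $s_i$ and fixed signs such that
$$P\Big(\psi\prod_{i\in T}\rho_{s_i}^{\pm1}\Big)=0\qquad\text{for all }T\subset\{1,\dots,w^2\}.$$

Let $e\le w$ be the ordinary degree of $P$, and let $\tilde P$ be the polarization of its top part. Put $\mathbf p(s)=(p_1,\dots,p_w)(\rho_s)$. Finite differences give $\tilde P(\mathbf p(s_{i_1}),\dots,\mathbf p(s_{i_e}))=0$ for distinct indices.

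By (3.2), $p_k(\rho_s)$ has degree exactly $k-1$ in $s$. So any $w$ of the vectors $\mathbf p(s_i)$ form a basis of $\mathbb C^w$. Choosing $e$ disjoint bases gives $\tilde P=0$, a contradiction. ∎

**Lemma 6.** *Let $\ell_j=\ell_0+j\nu_2$ be distinct lines for $-1\le j\le n$, with $n\geq1$. Suppose $\psi$ is unbalanced on $\ell_0$ and balanced on $\ell_1,\dots,\ell_n$. Then successive moves on $\ell_0,\dots,\ell_{n-1}$ turn $\psi$ into $\chi_n\,\mu_\kappa(c_n)$, where:*

- *$\kappa\in\{1,2\}$ does not depend on $n$, and the molecule has its endpoints on $\ell_{n-1}$ and $\ell_n$;*
- *$\chi_n$ is balanced on $\ell_1,\dots,\ell_n$ and agrees with $\psi$ outside $\ell_{-1},\dots,\ell_{n-1}$.*

*If $\psi$ has no zeros or poles on $\ell_n$, the next step gives $\chi_{n+1}=\chi_n$.*

*Proof.* Suppose $\ell_0$ has a source $a$. By (4.1), the first move gives $\chi_1=\psi/\mu_1(a)$ and $c_1=a+\nu_2$, with $\kappa=1$.

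Inductively, $\chi_n\mu_1(c_n)$ has a source $a'$ on $\ell_n$. Here $a'-1$ is the last point before $c_n$ at which the function $D$ of $\chi_n$ vanishes. Thus $\chi_n$ contains $\mu_3(a'),\dots,\mu_3(c_n-1)$. By (4.2),
$$\chi_n\mu_1(c_n)=\chi_{n+1}\mu_1(a'),$$
where $\chi_{n+1}$ is obtained by transferring these molecules from $\ell_n$ to $\ell_{n-1}$. Balanced lines stay balanced, and the move on $\ell_n$ gives $c_{n+1}=a'+\nu_2$.

If $\ell_0$ has only a sink, conjugate and run the same argument with types 1 and 2 exchanged. ∎

### 5.2 Irrational levels

*Proof of Theorem 2.* Suppose $I_\psi\ne0$. By Lemma 3, $\psi$ is rational. Starting from $\chi^{(0)}=\psi$, we construct rational functions $\chi^{(m)}$ and types $\kappa_1,\dots,\kappa_m\in\{1,2\}$ with two properties:

(A) $\chi^{(m)}\prod_{i=1}^m\mu_{\kappa_i}(x_i)\in X(I_\psi)$ for all $x_i\in\mathbb C$.

(B) If $\chi^{(m)}$ is a product of molecules, then so is $\psi$, with the same types together with $\kappa_1,\dots,\kappa_m$.

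Suppose $\chi^{(m)}$ has an unbalanced line. As $\nu_2$ is irrational, there is an unbalanced line $\ell_0$ with $\ell_j$ balanced for all $j\ge1$. Apply Lemma 6 to $\chi^{(m)}$. For large $n$ the remainder $\chi_n$ is constant, and we call it $\chi^{(m+1)}$.

If the $x_i$ avoid the countable set $\ell_0+\mathbb Z\nu_2$, the same moves apply to the product in (A). Lemma 4 then gives (A) for $m+1$, with $x_{m+1}$ equal to any of the infinitely many $c_n$. Since $X(I_\psi)$ is Zariski closed, (A) holds for all values. Lemma 4 also gives (B).

For generic $x_i$, the product in (A) has at least $2m$ unbalanced lines. By Lemma 2(3) and Lemma 5, the process stops. It ends with $\chi^{(m)}$ a product of $K$ molecules of type 3. By (B), $\psi\in S_M$ for some $M$ with $M_3=K$ and $M_1+M_2=m$. Hence $I_M\subset I_\psi$.

The algebra $Y_{0,0,K}$ is the tensor product of a Heisenberg algebra and the principal $\mathcal W$-algebra of $\mathfrak{sl}_K$ at shifted level $\Psi$. It is simple for irrational $\Psi$, by [17, Theorem 2.3] with both weights zero. So $Y_{0,0,K}\otimes\mathcal H^{\otimes m}$ is simple, and
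$$L(\chi^{(m)})\otimes F_{\kappa_1}(x_1)\otimes\cdots\otimes F_{\kappa_m}(x_m)$$
has annihilator $I_M$. By Lemma 1 this module is irreducible for suitable $x_i$. Then (A) gives $I_\psi\subset I_M$.

Finally, if $\psi\in S_{M'}$, then $I_{M'}\subset I_\psi=I_M$. Lemma 2(2) gives $|M|\le|M'|$. ∎

*Proof of Theorem 1 for irrational $\Psi$.* If $I_N\subset I_\psi$, then $I_\psi=I_M$ with $\psi\in S_M$, and $|M|\le|N|$. Since $\nu(M)=\nu(N)$ and $\nu_1$ is irrational, $N=M+k\mathbf 1$ with $k\ge0$. Thus $\psi\in S_N$. ∎

The same argument gives $X(I)=S_N$ for any ideal with $I\subset I_N$ and $I\not\subset I_{N+\mathbf 1}$. So at irrational $\Psi$ the answer does not depend on whether we divide by all of $I_N$ or by a single null field outside $I_{N+\mathbf 1}$.

### 5.3 Rational levels

In each weight, the Miura map is a matrix over $\mathbb C[\nu_1,\nu_1^{-1},(1+\nu_1)^{-1}]$. Let $\mathbf I$ be its kernel over this ring. The specialization of $\mathbf I$ always lies in $I_N$, and equals $I_N$ for all but countably many $\nu_1$.

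By Lemma 2, some $A\in\mathbf I$, of weight $w$ say, has $P_A\ne0$. Discard the finitely many $\nu_1$ at which $P_A$ vanishes identically, and put $B=3w^2$. Let $\nu_1$ be rational with denominator $r>4B^2+|N|$, and let $\psi\in X(I_N)$. By Lemmas 3–5, $\psi$ is rational, and every weight reached from it by moves has fewer than $B$ unbalanced lines.

**Bounding the number of molecules.** The lines form cycles $\ell_j=\ell_0+j\nu_2$ of length $r$. Each cycle contains $3B$ consecutive balanced lines, which we number $\ell_1,\dots,\ell_{3B}$. Index the whole cycle by $2B-r<j\le2B$, so that the unbalanced lines have $3B-r<j\le0$.

Apply Lemma 6 to the unbalanced line of largest index, and carry the molecule to $\ell_{2B-1},\ell_{2B}$. Repeat with the remainder, carrying the next molecule to $\ell_{2B-3},\ell_{2B-2}$, and so on. Molecules already placed do not affect later moves. Each step lowers the least unbalanced index of the remainder by at most one, so the lines in Lemma 6 stay distinct for $B$ steps.

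Each placed molecule creates two unbalanced lines. Hence fewer than $B/2$ steps occur in all cycles together, after which the remainder is balanced everywhere. By Lemma 4, $\psi\in S_M$ with $M_1+M_2<B$.

The equation $\nu(M)=\nu(N)$ gives $(M_1-M_2-N_1+N_2)\nu_1\in\mathbb Z$. Since $r>B+|N|$, the bracket vanishes, and $M=N+k\mathbf 1$ with $k<B$. Therefore
$$X(I_N)\subset S_{N+B\mathbf 1}.\tag{5.1}$$

**Specialization.** For $x\in\mathbb C^{|N|+3B}$, let $\psi_x$ be the corresponding product in $S_{N+B\mathbf 1}$. Consider the set of pairs $(\nu_1,x)$ such that $P_A(\psi_x)=0$ for all $A\in\mathbf I$, but $\psi_x\notin S_N$. By Chevalley's theorem this set is constructible, and so is its projection to the $\nu_1$-line. By Section 5.2 the projection is countable, hence finite.

Together with (5.1), this proves $X(I_N)=S_N$ for all but finitely many rational $\nu_1$ with denominator $r>4B^2+|N|$.

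For any rational $\Psi$, scale the $h_\kappa$ to coprime integers. By the Appendix, we may permute the indices so that $|h_3|$ is largest. Then $r=|h_3|$, and only finitely many triples have $r$ below a given bound. Applying the result to the permutations of $N$ completes the proof of Theorem 1. ∎

### 5.4 An example

At irrational $\Psi$, Theorem 2 gives a finite test. Let $\|c\|$ be the least $|M|$ with $\nu(M)=c$, or $\infty$ if there is none. Draw each molecule as an arrow from its pole to its zero. A factorization then splits into closed loops and paths from poles to zeros of $\psi$. Hence, for $\psi=\prod_i(u-b_i)/(u-a_i)$ with $\sum_i(b_i-a_i)=\nu(N)$,
$$L(\psi)\text{ is a }Y_N\text{-module}\iff\min_\pi\sum_i\|b_{\pi(i)}-a_i\|\le|N|,$$
where $\pi$ runs over permutations.

Take $\psi=(u^2-K^2)/u^2$ with $K\in\mathbb N$. Here $\|K\|=K$ and $\|-K\|=2K$. So $L(\psi)$ is a $Y_{n,n,n}$-module exactly when $K\le n$, although $\psi$ has degree at most two for every $K$.

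## 6 Outlook

**Exceptional levels.** The set $E_N$ comes from a constructibility argument, and we have not determined it. We know of no admissible $\Psi$ at which the classification fails, but on $E_N$ our only result is Theorem 3.

**The Zhu algebra.** Theorem 1 describes the spectrum of the Zhu algebra. We have not shown that this algebra is reduced.

## A Triality

**Lemma 7.** *The subalgebra $Y_N\subset\mathcal H^{\otimes|N|}$ is unchanged when the $h_\kappa$ and $N_\kappa$ are permuted simultaneously.*

Triality is discussed in [2,13]. We include a proof that holds at every $\Psi\neq0,1$.

*Proof.* Let $e_k$ be the elementary symmetric functions of $J_1,\dots,J_K$. The symbol of $U_{3(1)}U_k$ is $\hbar\sum_i\partial_ie_3\,\partial_ie_k$. For $k\geq3$ this equals $-(k+1)\hbar\,e_{k+1}$ modulo products. By interpolation, $U_1,U_2,U_3$ generate $\mathcal W_\nu$.

Identify states of $\mathcal H^{\otimes|N|}$ with differential polynomials in the $y_i$. Write the Weyl symbol of $\log R$, in the sense of [18], as $\nu\log p+\sum_kQ_kp^{-k}$. For $k\le3$, $Q_k$ is $U_k$ plus derivatives of lower generators and their products with $U_1$. Multiplication by $U_1$ is a mode of $U_1$, so $Q_1,Q_2,Q_3$ also generate $Y_N$.

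Modulo $p^{-4}$, commutators are Poisson brackets, and $\log(\partial+y)$ has symbol $\log(p+y)+y''/(12p^3)$. Hence $Q_1$, $Q_2$ and $Q_3-Q_1''/12$ are the coefficients of the Poisson Baker–Campbell–Hausdorff series of the elements $\nu_{\kappa_i}\log(p+y_i)$.

In the coefficient of $p^{-k}$, a term with $j$ derivatives has degree $j+1$ in the $\nu_{\kappa_i}$ and degree $k-j$ in the $y_i$. After multiplication by $h_3^{k+1}$, it is a universal polynomial in the $h_{\kappa_i}$ and the bosons $h_3y_i$. These bosons have two-point coefficient $-h_1h_2h_3/h_{\kappa_i}$. No index is distinguished in this description. ∎
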